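\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W}[1]}

\title{Near-Linear Lower Bounds for Approximating the Parameterized $k$-Clique\\ from Any Polynomial Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph that contains a $K$-clique, how large a clique can an FPT algorithm find? It cannot guarantee size $K^{\varepsilon}$ unless $\FPT=\Wone$. It cannot guarantee any unbounded size if exact $k$-Clique requires time $n^{\Omega(k)}$.

We show that a near-linear inapproximability ratio already follows when exact $k$-Clique requires time $n^{k^{\delta}}$ for some $\delta>0$, however small. Under this assumption no FPT algorithm finds a clique of size $2^{(\log\log K)^c}$, where $c$ depends only on $\delta$. If $\delta>1/2$, none finds a clique of size $(\log K)^c$. We also improve the reduction behind the $\Wone$-hardness of the ratio $K^{1-\varepsilon}$, lowering its parameter from doubly exponential in $k$ to $2^{k^{O(\log\log k)}}$.

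Both results come from deterministic self-reductions of $k$-Clique in the network coding framework. The first uses \emph{matching vectors} and the second uses \emph{Ruzsa--Szemer\'edi graphs}. Total inapproximability under $\FPT\ne\Wone$ remains open. We prove that the linear codes this framework would need for it do not exist.
\end{abstract}

\section{Introduction}\label{sec:intro}

The $k$-Clique problem asks whether an $n$-vertex graph has $k$ pairwise adjacent vertices. It is $\Wone$-complete~\cite{DF95}, so we do not expect an algorithm with running time $f(k)n^{O(1)}$. The problem is conjectured to be \emph{totally FPT-inapproximable}: for no unbounded computable $g$ can an FPT algorithm find a clique of size $g(K)$ in every graph with a $K$-clique. Throughout, $k$ is the parameter of the exact problem and $K$ that of the approximation problem.

Chalermsook et al.~\cite{CCK20} derived this conjecture from Gap-ETH, and Lin, Ren, Sun and Wang~\cite{LRSW23} excluded a ratio $K^{1-o(1)}$ under ETH. Refutations of both hypotheses have since been announced~\cite{Cla26,Ope26}. This leaves two lines of work, both based on the hardness of $k$-Clique itself.

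The first assumes only $\FPT\ne\Wone$. Lin~\cite{Lin21} excluded constant ratios, and Karthik C.S.\ and Khot~\cite{KK22} excluded $K^{o(1)}$. Chen, Feng, Laekhanukit and Liu~\cite{CFLL25} obtained the latter bound from a self-reduction based on network coding, which maps $(k,k-1)$-Gap Clique to $(q^k,q^{k-1})$-Gap Clique. Very recently, Chen, Laekhanukit and Zheng~\cite{CLZ26} reached $(q^d,q)$-Gap Clique, and hence the ratio $K^{1-\varepsilon}$, with $q=2^{2^{\Theta(k^2\log k)}}$. The second line assumes that $k$-Clique has no $n^{o(k)}$-time algorithm. A recent note~\cite{Note26} derives total inapproximability from this.

There is a wide range between these two assumptions. A natural one in that range is that the exponent of $k$-Clique is $k^{\Omega(1)}$. Unlike a linear exponent, this property is preserved by reductions that increase the parameter polynomially. The reductions above make little use of it. The one in~\cite{Note26} saves only a constant factor in the exponent for each fixed gap. The one in~\cite{LRSW23} produces graphs of size $n^{O(k^{0.54})}$, so it does not apply to small exponents. The one in~\cite{CLZ26}, run with a growing $d\le k$, only excludes finding cliques of size at least $K^{1/\log\log K}$.

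In this paper we give two gap-producing self-reductions (Theorem~\ref{thm:reduction}). For every fixed integer $r\ge1$ and $\varepsilon>0$, and every $t\ge1$, the first maps $k$-Clique to
\[
\big(2^t,\;2^{O((\log k)^r)}\big)\text{-Gap Clique}\qquad\text{in time}\qquad f(k,t)\cdot n^{O(t\,k^{1/(r+1)+\varepsilon})}.
\]
So the clique number of a No-instance is quasi-polynomial in $k$, where it was $q^{k-1}$ in~\cite{CFLL25}. Our main result follows (Theorem~\ref{thm:main}): if $k$-Clique has no $f(k)n^{O(k^\delta)}$-time algorithm for some $\delta>1/(r+1)$, then it has no FPT-approximation with ratio
\[
K\big/2^{c(\log\log K)^r}
\]
for a suitable constant $c$. This covers every $\delta>0$. For $r=1$ the ratio is $K/(\log K)^c$.

The second reduction maps $k$-Clique to $(s^t,s-1)$-Gap Clique in time $f(k,t)n^{O(t)}$, where $s=2^{k^{O(\log\log k)}}$. For fixed $t$ it is an FPT-reduction with the gap of~\cite{CLZ26} and with a parameter that is almost one exponential smaller. Table~\ref{tab:comparison} compares the results.

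We do not prove total inapproximability, and under $\FPT\ne\Wone$ alone we do not improve the ratio $K^{1-\varepsilon}$. Theorem~\ref{thm:limit} shows that this ratio is the limit of the linear codes used in~\cite{CFLL25,CLZ26} and here.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c}
Work & Excluded time for exact $k$-Clique & Parameter $K$ & Excluded ratio\\ \hline
\cite{CFLL25} & $f(k)n^{O(1)}$ & $q^k$ & $K^{o(1)}$\\
\cite{CLZ26} & $f(k)n^{O(1)}$ & $2^{2^{\Theta(k^2\log k)}}$ & $K^{1-\varepsilon}$\\
\cite{Note26} & $n^{o(k)}$ & depends on the ratio & every $o(K)$\\ \hline
This paper & $f(k)n^{O(1)}$ & $2^{k^{O(\log\log k)}}$ & $K^{1-\varepsilon}$\\
This paper & $f(k)n^{O(k^\delta)}$, some $\delta>0$ & $2^{k^{\Theta(1)}}$ & $K/2^{(\log\log K)^c}$\\
This paper & $f(k)n^{O(k^\delta)}$, some $\delta>1/2$ & $2^{k^{\Theta(1)}}$ & $K/(\log K)^c$
\end{tabular}
\caption{FPT-inapproximability of $k$-Clique from the hardness of the exact problem.}
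\label{tab:comparison}
\end{table}

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and $\omega(G)$ is the clique number of $G$. Logarithms are to base $2$. The vector $e_i$ is the $i$-th unit vector. All algorithms are deterministic, and $f$ denotes a computable function that may change between occurrences.

\subsection{Parameterized Complexity}

The $(K,s)$-Gap Clique problem asks to distinguish $\omega(H)\ge K$ from $\omega(H)\le s$, with parameter $K$. We write $N=|V(H)|$. An FPT-approximation with ratio $K/g(K)$ runs in time $f(K)N^{O(1)}$ and outputs a clique of size at least $g(K)$ whenever $\omega(H)\ge K$. In particular, it distinguishes $\omega(H)\ge K$ from $\omega(H)<g(K)$.

\begin{hypothesis}[$\CH(\delta)$, for $0\le\delta<1$]
No algorithm decides $k$-Clique in time $f(k)n^{O(k^\delta)}$.
\end{hypothesis}

The hypothesis $\CH(0)$ is $\FPT\ne\Wone$. If $k$-Clique has no $f(k)n^{o(k)}$-time algorithm, then $\CH(\delta)$ holds for every $\delta<1$.

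\subsection{Network Coding and Recovery Families}

Let $\F$ be a finite field and $\ell\ge1$. We split $\F^{k\ell}=\F^k\otimes\F^\ell$ into the blocks $E_i=e_i\otimes\F^\ell$ for $i\in[k]$. The block $E_i$ stands for the $i$-th vertex of a clique, cut into $\ell$ packets. A subspace of $\F^{k\ell}$ specifies which linear combinations of packets are stored at a \emph{site}.

\begin{definition}\label{def:family}
Let $(U_a)_{a\in A}$ be subspaces of $\F^{k\ell}$, indexed by a finite set $A$ of sites. The family has \emph{width} $C\ge1$ if $\dim U_a\le C\ell$ for all $a$. A set $S\subseteq A$ is \emph{recovering} if for all $i,j\in[k]$ there are $a,b\in S$ with
\[
E_i+E_j\subseteq U_a+U_b .
\]
The family is a \emph{$(K,s)$-recovery family} if $|A|=K$ and every set of $s$ sites is recovering.
\end{definition}

When $|S|\ge2$ we can always take $a\ne b$. The case $\ell=1$ is the subspace recovery problem of~\cite{CLZ26}.

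\section{Overview of Our Proof}\label{sec:overview}

\paragraph{Informal Discussions.}
In~\cite{CFLL25}, site $\rho\in\F_q^k$ stores $\sum_i\rho_iv_i$, and two sites reveal $v_i$ when they differ only in position $i$. This takes exponentially many sites. We reduce their number by letting the two sites differ in many positions. The decoder then removes the unwanted positions with a low-degree polynomial in a different characteristic. This is the mechanism of the two-server private information retrieval scheme of Dvir and Gopi~\cite{DG16}, which builds on~\cite{BBR94,Gro00,Efr12}. We use it with very unbalanced degrees. The logarithm of the number of sites must be polylogarithmic in $k$, whereas each site may store $k^\delta$ symbols. The use of private information retrieval for Gap Clique goes back to the derivative codes of~\cite{LRSW23}.

For an FPT-reduction the width must be constant. Here a site is a Reed--Solomon codeword, and each stored combination takes its $k$ coefficients from $k$ positions of that word. We arrange the positions so that two words agreeing on a certain quarter of them isolate $v_i$ in many combinations. The arrangement is a toroidal form of the Ruzsa--Szemer\'edi graphs of Fischer et al.~\cite{FLNRRS02}. Such graphs have been used to cancel interference in coded caching~\cite{STD17}.

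\paragraph{More formal description.}
Section~\ref{sec:families} constructs the two base families and enlarges their gaps by bundling sites. Section~\ref{sec:reduction} turns any $(K,s)$-recovery family of width $C$ into a reduction to $(K,s-1)$-Gap Clique with exponent $O(C)$. The graph has one column of nodes per site, and a node proposes the content of its site. Edges check whatever two sites can decode together. The interpolation test of~\cite{CLZ26} forces any $s$ pairwise adjacent nodes to describe a single $k$-tuple. Because of this test, our codes need not be locally testable.

\section{Construction of Recovery Families}\label{sec:families}

We begin with the bundling step. It is the usual disperser argument for Clique~\cite{Zuc96,CCK20}, stated for subspaces.

\begin{lemma}\label{lem:bundle}
Suppose a family of width $C$ has $m$ sites, and every set of more than $\beta m$ sites is recovering. Then for all integers $t\ge1$ and $1\le K\le\beta^{-t}/4$ there is a $(K,m)$-recovery family of width $tC$.
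\end{lemma}

\begin{proof}
Give each of $K$ new sites $t$ independent, uniformly random old sites, and assign it the sum of their subspaces. Fix a set $S$ of $m$ new sites and a set $B$ of at most $\beta m$ old sites. All choices made by $S$ fall into $B$ with probability at most $\beta^{tm}$. The union bound over $S$ and $B$ is at most $K^m2^m\beta^{tm}\le2^{-m}<1$. So for some outcome, any $m$ new sites together hold more than $\beta m$ old sites. They are therefore recovering.
\end{proof}

\subsection{Families from matching vectors}

\begin{lemma}\label{lem:mv}
Fix an integer $r\ge1$ and $\varepsilon>0$. For all sufficiently large $k$ there is a family of width $2k^{1/(r+1)+\varepsilon}$ with $2^{O((\log k)^r)}$ sites, in which every set of more than half of the sites is recovering.
\end{lemma}

\begin{proof}
We take $\ell=1$. Fix a prime $M>r+3$, let $\F=\F_{3^{M-1}}$, and let $\gamma\in\F^*$ have order $M$. Let $Q$ be the largest power of $3$ with $(r+1)Q\le\frac\varepsilon2\log k$, and put
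\[
h=(r+1)Q-1,\qquad b=\lceil k^{1/h}\rceil .
\]
Then $\frac{\varepsilon}{12}\log k\le h\le\frac\varepsilon2\log k$, so $b=O(1)$. Identify $[k]$ with a set $X\subseteq[b]^h$ of strings, and $\F^k$ with the space of functions $X\to\F$.

For a field $\mathbb K$ and $0\le d\le h$, let $J_d(\mathbb K)$ be the span of the functions $X\to\mathbb K$ that depend on at most $d$ positions. Its dimension is at most $\binom hd b^d$. Define
\[
\Gamma=J_r(\F_M),\qquad U_\rho=\{\gamma^{\rho}g\mid g\in J_{Q-1}(\F)\}\quad\text{for }\rho\in\Gamma,
\]
where $\gamma^\rho g$ is the function $y\mapsto\gamma^{\rho(y)}g(y)$. We have $|\Gamma|\le M^{(hb)^r}=2^{O((\log k)^r)}$. Since $Q-1\le h/(r+1)$ and $b\le2k^{1/h}$,
\[
\dim U_\rho\le2^hb^{h/(r+1)}\le4^hk^{1/(r+1)}\le k^{1/(r+1)+\varepsilon}.
\]

\begin{claim}\label{claim:mv}
For each $x\in X$ there is $u_x\in\Gamma$ such that $e_x\in U_\rho+U_{\rho+u_x}$ for all $\rho\in\Gamma$.
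\end{claim}

\begin{proof}[Proof of the claim]
Let $\Delta(y)$ be the Hamming distance between $x$ and $y$. Set
\[
u_x(y)=\prod_{j=1}^r\big(\Delta(y)-jQ\big)\bmod M,\qquad
g_x(y)=\sum_{j=0}^{Q-1}(-1)^j\binom{\Delta(y)}{j}\bmod 3 .
\]
Each factor of $u_x$ lies in $J_1(\F_M)$, so $u_x\in\Gamma$. The number $\binom{\Delta(y)}j$ counts the $j$-sets of positions on which $x$ and $y$ differ everywhere, so $g_x\in J_{Q-1}(\F)$.

Over $\F_3$ we have $(1+T)^Q=1+T^Q$. Hence for $j<Q$ the residue of $\binom\Delta j$ modulo $3$ depends only on $\Delta\bmod Q$. For $0\le\Delta<Q$, the binomial theorem shows that the sum defining $g_x$ is $1$ if $\Delta=0$ and $0$ otherwise. Thus $g_x(y)=1$ if $Q$ divides $\Delta(y)$, and $g_x(y)=0$ otherwise.

Suppose $y\ne x$ and $g_x(y)\ne0$. As $\Delta(y)\le h<(r+1)Q$, we get $\Delta(y)\in\{Q,2Q,\dots,rQ\}$, and so $u_x(y)=0$. At $y=x$ we have $g_x(x)=1$ and $u_x(x)=(-Q)^rr!$, which is nonzero modulo $M$. Therefore
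\[
\gamma^{\rho+u_x}g_x-\gamma^\rho g_x=\gamma^{\rho(x)}\big(\gamma^{u_x(x)}-1\big)e_x ,
\]
and the coefficient on the right is nonzero.
\end{proof}

Now take $\Gamma^2$ as the set of sites, and give $(\rho,\rho')$ the subspace $U_\rho+U_{\rho'}$. Let $S$ contain more than half of $\Gamma^2$, and let $x,x'\in X$. Then $S$ meets its translate by $(u_x,u_{x'})$, so it contains two sites $(\rho,\rho')$ and $(\rho+u_x,\rho'+u_{x'})$. By Claim~\ref{claim:mv}, the sum of their subspaces contains both $e_x$ and $e_{x'}$.
\end{proof}

\subsection{Families of constant width}

\begin{lemma}\label{lem:rs}
For all sufficiently large $k$ there is a family of width $48$ with $m$ sites, where $k\le m\le2^{k^{O(\log\log k)}}$, in which every set of more than $\sqrt m$ sites is recovering.
\end{lemma}

\begin{proof}
We first work with $\kappa=k^2$ blocks and recover one block at a time. Let $h=\lceil576\ln\kappa\rceil$. By Hoeffding's inequality, two random vectors in $\{-1,1\}^h$ have inner product larger than $h/12$ in absolute value with probability at most $2e^{-h/288}\le2/\kappa^2$. So there are $u_1,\dots,u_\kappa\in\{-1,1\}^h$ with
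\begin{equation}\label{eq:orth}
|\langle u_i,u_j\rangle|\le h/12\qquad\text{for all }i\ne j .
\end{equation}
Let $Z=(\Z/12h\Z)^h$, $D=|Z|=k^{O(\log\log k)}$ and $\Lambda=\{0,\dots,11\}$. Reading inner products modulo $12h$, define
\[
R_i=\big\{z\in Z\bigm|\langle z,u_i\rangle\in\{0,\dots,h-1\}\big\},\qquad
A_i=\big\{z\in Z\bigm|\langle z,u_i\rangle\in\{-h,\dots,2h-1\}\big\}.
\]
The map $z\mapsto\langle z,u_i\rangle$ is a surjective homomorphism, so $|A_i|=D/4$. Moreover:
\begin{enumerate}
\item[(P1)] If $w\in R_i$, $\lambda\in\Lambda$ and $j\ne i$, then $w+\lambda u_j\in A_i$. This follows from~\eqref{eq:orth}.
\item[(P2)] The map $(w,\lambda)\mapsto w+\lambda u_i$ is a bijection from $R_i\times\Lambda$ to $Z$. This follows from $\langle u_i,u_i\rangle=h$.
\end{enumerate}

Let $\ell=D/2$, and let $\F=\F_q$ for a power of two $q$ with $12D\le q<24D$. Choose $12D$ vectors $\phi_{w,\lambda}\in\F^\ell$, indexed by $Z\times\Lambda$, such that any $\ell$ of them are linearly independent. Distinct Vandermonde vectors will do. Identify $Z$ with an arbitrary $D$-element subset of $\F$; additions in $Z$ below still refer to the group $Z$.

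The sites are the functions $p:Z\to\F$ given by polynomials of degree less than $\ell$. Their number $m=q^{D/2}$ lies in the stated range. Let $\widetilde U_p\subseteq\F^\kappa\otimes\F^\ell$ be the span of the $12D=24\ell$ vectors
\[
y_p(w,\lambda)=\sum_{j\in[\kappa]}p(w+\lambda u_j)\;e_j\otimes\phi_{w,\lambda},\qquad(w,\lambda)\in Z\times\Lambda .
\]

Fix $i\in[\kappa]$ and a set of more than $\sqrt m=q^{|A_i|}$ sites. Two distinct sites $p,p'$ in this set agree on $A_i$. By (P1), for all $(w,\lambda)\in R_i\times\Lambda$,
\[
y_p(w,\lambda)-y_{p'}(w,\lambda)=(p-p')(w+\lambda u_i)\;e_i\otimes\phi_{w,\lambda}.
\]
The nonzero polynomial $p-p'$ has fewer than $\ell$ roots. By (P2), the scalar on the right is therefore nonzero for more than $D-\ell=\ell$ pairs $(w,\lambda)$. The corresponding vectors $\phi_{w,\lambda}$ span $\F^\ell$, and hence $e_i\otimes\F^\ell\subseteq\widetilde U_p+\widetilde U_{p'}$.

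Finally, we pass from single blocks to pairs as in~\cite{CLZ26}. Identify $[\kappa]$ with $[k]^2$. Let $\pi_1$ and $\pi_2$ be the linear maps sending $e_{(i,j)}\otimes v$ to $e_i\otimes v$ and to $e_j\otimes v$, respectively. The subspaces $U_p=\pi_1(\widetilde U_p)+\pi_2(\widetilde U_p)$ have dimension at most $48\ell$. If $\widetilde U_p+\widetilde U_{p'}$ contains the block $(i,j)$, then $U_p+U_{p'}$ contains $E_i+E_j$.
\end{proof}

\begin{theorem}\label{thm:families}
Fix an integer $r\ge1$ and a rational $\varepsilon>0$. Given a sufficiently large $k$ and any $t\ge1$, one can compute a $(K,s)$-recovery family with $s\ge k$ and with either of the following sets of parameters.
\begin{enumerate}
\item[(a)] $K=2^t$, $s=2^{O((\log k)^r)}$, and width $O(t\,k^{1/(r+1)+\varepsilon})$.
\item[(b)] $K=s^t$, $s=2^{k^{O(\log\log k)}}$, and width $O(t)$.
\end{enumerate}
The hidden constants do not depend on $k$ or $t$.
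\end{theorem}

\begin{proof}
For (a), apply Lemma~\ref{lem:bundle} to Lemma~\ref{lem:mv} with $\beta=1/2$ and bundles of size $t+2$. Take $s=\max\{m,k\}$. For (b), apply it to Lemma~\ref{lem:rs} with $\beta=m^{-1/2}$ and bundles of size $2t+1$. Take $s=m$, and note that $m^t\le m^{t+1/2}/4$ for $m\ge16$. Every object chosen at random above lies in a finite set determined by $k$ and $t$, so exhaustive search finds it.
\end{proof}

\subsection{A limit on recovery families}

The exponent of $s$ in Theorem~\ref{thm:families}(b) is linear in the width. This is optimal up to a constant factor once $k$ is large. An obstruction for one-dimensional subspaces appears in~\cite[Section 3.1]{CLZ26}. The following one holds for every width and every $\ell$.

\begin{theorem}\label{thm:limit}
Let $C\ge1$ and $s\ge2$ be integers, and let $k\ge24C^2$. Every $(K,s)$-recovery family of width $C$ satisfies $K<(4s)^{2C+1}$.
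\end{theorem}

\begin{proof}
Assume $K\ge(4s)^{2C+1}$. For $j=0,\dots,2C+1$ we find a set $S_j$ of sites and a subspace $W_j$ with
\[
|S_j|\ge(4s)^{2C+1-j},\qquad\dim W_j\le j(C+1)\ell,\qquad
\dim\frac{U_b+W_j}{W_j}\le\Big(C-\frac j2\Big)\ell\quad\text{for all }b\in S_j .
\]
For $j=2C+1$ this gives a negative dimension, a contradiction. We start with all sites and $W_0=0$.

Let $j\le2C$. Call $i\in[k]$ \emph{fresh} for $a\in S_j$ if $\dim\big((U_a+W_j)\cap E_i\big)\le\ell/2$. The blocks are independent, and $\dim(U_a+W_j)\le(2C+1)(C+1)\ell\le6C^2\ell$. So at most $12C^2\le k/2$ indices are not fresh for $a$. By averaging, some $i$ is fresh for all sites in a set $S'\subseteq S_j$ with $|S'|\ge|S_j|/2$.

Join distinct $a,b\in S'$ if $E_i\subseteq U_a+U_b$. This graph has no independent set of size $s$. Hence some site $a$ has at least $|S'|/s-1\ge|S_j|/(4s)$ neighbors. Let $S_{j+1}$ be its neighborhood, and put $W'=W_j+U_a$ and $W_{j+1}=W'+E_i$. The first two conditions hold. For $b\in S_{j+1}$ we have $U_b+W_{j+1}=U_b+W'$, and so
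\[
\dim\frac{U_b+W_{j+1}}{W_{j+1}}=\dim\frac{U_b+W'}{W'}-\dim\frac{W_{j+1}}{W'}\le\dim\frac{U_b+W_j}{W_j}-\frac\ell2 .
\]
The last step uses that $i$ is fresh for $a$.
\end{proof}

\section{Reduction from $(k,k-1)$-Gap Clique to $(K,s-1)$-Gap Clique}\label{sec:reduction}

Fix a $(K,s)$-recovery family $(U_a)_{a\in A}$ of width $C$ over $\F$, with $s\ge k\ge2$. The construction below extends that of~\cite{CLZ26} to blocks of dimension $\ell$.

\subsection{The reduction}

Let $G$ be a graph on $n$ vertices. Choose a finite extension $\mathbb L$ of $\F$ with at least $K$ elements, and distinct elements $\alpha_a\in\mathbb L$ for $a\in A$. Let $d\ge1$ be minimal with $|\mathbb L|^{\ell sd}\ge n$. Let $\mathcal P$ be the space of $d$-tuples of univariate polynomials over $\mathbb L$ of degree less than $s$. Since $|\mathcal P^\ell|\ge n$, we can give the vertices of $G$ distinct \emph{names} in $\mathcal P^\ell$.

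If $z$ is an $\F$-linear map into $\mathcal P$ whose domain contains $E_i$, then $z[i]\in\mathcal P^\ell$ lists its values on the $\ell$ unit vectors of $E_i$. We define a graph $H$ as follows.

\begin{itemize}
\item The nodes are the triples $(a,\pi,\eta)$ in which $a\in A$, the maps $\pi:U_a\to\mathcal P$ and $\eta:\F^{k\ell}\to\mathbb L^d$ are $\F$-linear, and
\begin{equation}\label{eq:self}
\pi(u)(\alpha_a)=\eta(u)\qquad\text{for all }u\in U_a .
\end{equation}
\item Two nodes $(a,\pi,\eta)$ and $(b,\pi',\eta')$ are adjacent if all of the following hold.
\begin{enumerate}
\item[(H1)] $a\ne b$.
\item[(H2)] $\pi(u)(\alpha_b)=\eta'(u)$ for all $u\in U_a$, and $\pi'(u)(\alpha_a)=\eta(u)$ for all $u\in U_b$.
\item[(H3)] $\pi$ and $\pi'$ have a common linear extension $z$ to $U_a+U_b$. It is then unique.
\item[(H4)] Whenever $i\ne j$ and $E_i+E_j\subseteq U_a+U_b$, the values $z[i]$ and $z[j]$ are the names of two adjacent vertices of $G$.
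\end{enumerate}
\end{itemize}

\begin{lemma}\label{lem:time}
The graph $H$ can be constructed in time $F\cdot n^{O(C)}$, where $F$ is computable from the family and $s$.
\end{lemma}

\begin{proof}
The minimality of $d$ gives $|\mathbb L|^{\ell sd}\le|\mathbb L|^{\ell s}n$. As $k\le s$, the number of pairs $(\pi,\eta)$ at one site is at most
\[
|\mathbb L|^{sd\cdot C\ell}\cdot|\mathbb L|^{d\cdot k\ell}\le\big(|\mathbb L|^{\ell s}n\big)^{C+1}.
\]
We enumerate all triples and all pairs of them. Each test takes linear algebra and at most $k^2$ adjacency queries to $G$.
\end{proof}

\subsection{The completeness}

\begin{lemma}\label{lem:complete}
If $\omega(G)\ge k$, then $\omega(H)\ge K$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k$ form a clique. Let $z:\F^{k\ell}\to\mathcal P$ be the linear map for which $z[i]$ is the name of $v_i$ for every $i$. For $a\in A$, let $\pi_a$ be the restriction of $z$ to $U_a$, and put $\eta_a(u)=z(u)(\alpha_a)$. The $K$ triples $(a,\pi_a,\eta_a)$ satisfy~\eqref{eq:self}, and any two of them satisfy (H1) and (H2). The restriction of $z$ to $U_a+U_b$ witnesses (H3), and (H4) holds because $v_iv_j\in E(G)$.
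\end{proof}

\subsection{The soundness}

\begin{lemma}\label{lem:sound}
If $\omega(H)\ge s$, then $\omega(G)\ge k$.
\end{lemma}

\begin{proof}
By (H1), an $s$-clique has the form $\{(a,\pi_a,\eta_a)\mid a\in S\}$ for a set $S$ of $s$ sites. For $u\in\F^{k\ell}$, let $z(u)$ be the unique element of $\mathcal P$ with $z(u)(\alpha_b)=\eta_b(u)$ for all $b\in S$. Interpolation is linear, so $z$ is $\F$-linear.

Let $a\in S$ and $u\in U_a$. By~\eqref{eq:self} and (H2), the tuples $\pi_a(u)$ and $z(u)$ agree at the $s$ points $\alpha_b$ with $b\in S$. Their entries have degree less than $s$, so they are equal. Thus every $\pi_a$ is a restriction of $z$.

Now let $i\ne j$. As $S$ is recovering, there are distinct $a,b\in S$ with $E_i+E_j\subseteq U_a+U_b$. The common extension of $\pi_a$ and $\pi_b$ is a restriction of $z$. By (H4), $z[i]$ and $z[j]$ name adjacent vertices. Hence $z[1],\dots,z[k]$ name a $k$-clique.
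\end{proof}

Theorem~\ref{thm:families} and Lemmas~\ref{lem:time}--\ref{lem:sound} together give our two reductions.

\begin{theorem}\label{thm:reduction}
Fix an integer $r\ge1$ and a rational $\varepsilon>0$. There are two algorithms that take an $n$-vertex graph $G$, a sufficiently large $k$ and an integer $t\ge1$. Each computes a graph $H$ and numbers $K$ and $s\ge k$, the numbers depending only on $k$ and $t$, such that:
\begin{enumerate}
\item[(R1)] If $G$ has a $k$-clique, then $\omega(H)\ge K$.
\item[(R2)] If $G$ has no $k$-clique, then $\omega(H)<s$.
\end{enumerate}
Their parameters are as follows.
\begin{enumerate}
\item[(a)] $K=2^t$ and $s=2^{O((\log k)^r)}$, in time $f(k,t)\,n^{O(t\,k^{1/(r+1)+\varepsilon})}$.
\item[(b)] $K=s^t$ and $s=2^{k^{O(\log\log k)}}$, in time $f(k,t)\,n^{O(t)}$.
\end{enumerate}
\end{theorem}

\section{Near-Linear Approximation Lower Bounds}\label{sec:lower}

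In the proofs below, the finitely many small values of $k$ are handled by brute force.

\begin{theorem}\label{thm:main}
Let $r\ge1$ be an integer, and assume $\CH(\delta)$ for some $\delta>1/(r+1)$. For every constant $a\ge0$ there is a constant $c$ such that no algorithm running in time $f(K)N^{O((\log K)^a)}$ distinguishes
\[
\omega(H)\ge K\qquad\text{from}\qquad\omega(H)<2^{c(\log\log K)^r}.
\]
In particular, there is no FPT-approximation with ratio $K/2^{c(\log\log K)^r}$.
\end{theorem}

\begin{proof}
Choose a rational $\varepsilon>0$ with $\frac1{r+1}+(a+2)\varepsilon\le\delta$. Apply Theorem~\ref{thm:reduction}(a) with $t=\lceil k^\varepsilon\rceil$, and write $s\le2^{c_0(\log k)^r}$. Since $\log\log K=\log t\ge\varepsilon\log k$, the constant $c=c_0\varepsilon^{-r}$ satisfies
\[
s\le2^{c(\log\log K)^r}.
\]
By (R1) and (R2), an algorithm as in the statement, run on $(H,K)$, decides whether $G$ has a $k$-clique. As $\log K=t$, the total running time is
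\[
f(k)\,n^{O(t^{a+1}k^{1/(r+1)+\varepsilon})}\le f(k)\,n^{O(k^\delta)} .
\]
This contradicts $\CH(\delta)$.
\end{proof}

For constant ratios, \cite{CFLL25} also excludes time $f(K)N^{o(\log K)}$ under ETH. A smaller choice of $t$ gives a much larger exponent, for polynomial ratios and without ETH.

\begin{theorem}\label{thm:time}
Let $r\ge1$ be an integer, and assume $\CH(\delta)$ for some $\delta>1/(r+1)$. For every $0<\theta<1$ there is $c>0$ such that $(K,K^\theta)$-Gap Clique cannot be solved in time $f(K)N^{O(\mu(K))}$, where $\mu(K)=2^{c(\log K)^{1/r}}$. For $r=1$ this exponent is $K^c$.
\end{theorem}

\begin{proof}
Choose a rational $\varepsilon>0$ with $\frac1{r+1}+3\varepsilon\le\delta$. Apply Theorem~\ref{thm:reduction}(a) with $t=c_1\lceil\log k\rceil^r$, where the integer $c_1$ is large enough that $s\le2^{\theta t}=K^\theta$. For small enough $c$ we have $\mu(K)\le k^\varepsilon$. Also $t=O(k^\varepsilon)$. The assumed algorithm would thus decide $k$-Clique with exponent $O(k^{1/(r+1)+3\varepsilon})$, contradicting $\CH(\delta)$.
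\end{proof}

The second reduction applies when the exponent of $k$-Clique is only assumed to grow slowly.

\begin{theorem}\label{thm:w1}
\begin{enumerate}
\item For every $0<\theta<1$, $(K,K^\theta)$-Gap Clique is $\Wone$-hard under an FPT-reduction from $k$-Clique with $K=2^{k^{O(\log\log k)}}$.
\item If $k$-Clique has no $f(k)n^{O(\log k)}$-time algorithm, then for some constant $c$ it has no FPT-approximation with ratio $K^{1-c\log\log\log K/\log\log K}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, use Theorem~\ref{thm:reduction}(b) with $t=\lceil1/\theta\rceil$.

For the second, use it with $t=\lceil\log k\rceil$. Then $x=\log\log K$ satisfies $x\le c\,t\log t$ for a constant $c\ge1$. For large $k$ we have $x\ge3$, where $(\log x)/x$ is decreasing. Hence
\[
\frac{c\log x}{x}\ge\frac{\log(c\,t\log t)}{t\log t}\ge\frac1t .
\]
On a Yes-instance the approximation algorithm therefore returns a clique of size at least $K^{1/t}=s$. By (R2) it cannot do so on a No-instance. This decides $k$-Clique in time $f(k)n^{O(\log k)}$.
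\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

Any lower bound $n^{k^{\Omega(1)}}$ for exact $k$-Clique prevents FPT algorithms from improving on the trivial ratio $K$ by a factor $2^{(\log\log K)^c}$. The statement one would most like is total inapproximability under $\FPT\ne\Wone$, and we have not proved it.

Better recovery families cannot close this gap. The reduction of Section~\ref{sec:reduction} runs in FPT time only for bounded width $C$, and Theorem~\ref{thm:limit} then forces $s>K^{1/(2C+1)}/4$. For width $C=O(k^\delta)$ with $\delta<1/2$, the same theorem gives $\log K=O(C\log s)$. If $K\ge s$, then any $s$ sites span all $k$ blocks, so $s\ge k/C\ge C$ and hence $s\ge(\log K)^{\Omega(1)}$. In this range a polylogarithmic bound is thus the most that recovery families can give, and Theorem~\ref{thm:main} achieves a quasi-polylogarithmic one. These limits concern the codes only and do not rule out reductions of another kind.

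\end{document}
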